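\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MTL}{\textsl{MTL}}
\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\dMTL}{\textsl{datalogMTL}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\range}{\varrho}

\title{Datalog with Metric Temporal Operators:\\
A Short Proof of \ExpSpace-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
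\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Brandt, Kalayc{\i},
Ryzhikov, Xiao and Zakharyaschev that consistency checking for \dMTL{} is
\ExpSpace-complete, and \ExpSpace-hard already for propositional programs. The
proof covers the whole language over dense time, including `since', `until', and
punctual and unbounded ranges. We discretise time by a symmetry argument in place
of a transfinite chase, remove unbounded ranges using three rule schemas and a
fairness condition, and decide what remains by reachability in a finite graph.
The only result we borrow from complexity theory is Savitch's theorem.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the basic complexity theorem for the temporal
rule language \dMTL. We first recall, with a small monitoring scenario, what the
language is for, and then describe the existing proofs and how ours differs from
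them.

\subsection{Rules over sensor logs}

Suppose a log records the periods during which each pump in a plant was hot. An
engineer may wish to distrust a pump for an hour whenever it has been hot for
five minutes, and to flag the log as faulty if a distrusted pump is certified. In
\dMTL, introduced by \citet{Brandt18} for ontology-based access to such logs, one
writes
\begin{align*}
\boxplus_{[0,60]}\mathsf{Distrusted}(v) &\leftarrow
   \mathsf{Pump}(v)\land\boxminus_{[0,5]}\mathsf{Hot}(v),\\
\bot &\leftarrow \mathsf{Distrusted}(v)\land\mathsf{Certified}(v),
\end{align*}
where $\boxplus$ and $\boxminus$ mean `throughout the given range in the future'
and `in the past'. The central reasoning problem is to decide whether a set of
rules is consistent with a log. Three things make this harder than in plain
datalog. Time is dense, recursive rules can propagate facts arbitrarily far in
both directions, and a body such as $\boxplus_{[0,\infty)}P$ may become true only
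after infinitely many rule applications.

\subsection{Metric temporal logic and \dMTL}

The operators come from the metric temporal logic \MTL{} of \citet{Koymans90}.
When formulas are evaluated at every instant of a dense timeline, \MTL{} is
undecidable; forbidding punctual ranges $[r,r]$ makes it \ExpSpace-complete
\citep{AlurH93,AlurFH96}. \citet[Section~3]{Brandt18} showed that consistency in
\dMTL{} is \ExpSpace-complete even though punctual ranges are allowed. For the
upper bound, they build a canonical model by a transfinite chase with six rules
for manipulating intervals, and show by induction on the chase that this model is
constant on the pieces of a regular partition of the timeline. They then encode
the operators in the linear temporal logic \LTL, distinguishing cases by the shape
of the range and the parity of the pieces, and invoke the \PSpace{} upper bound
for \LTL{} \citep{SistlaC85}.

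The work closest to ours is by \citet{Walega19}; see also the accounts by
\citet{Wang22,Wang24}. It also starts from the canonical model and a
discretisation, but replaces \LTL{} by two generalised B\"uchi automata, which
recognise the parts of a model to the left and to the right of the data. Their
states are windows listing the metric atoms true on a segment of the timeline,
and their transitions and acceptance conditions enforce the semantics of the
operators. This construction also gives the tight \PSpace{} bound for data
complexity, which we do not reprove. A third approach detects the period of the
canonical model during materialisation, for programs and data with bounded
intervals \citep{Walega23}.

\subsection{Our contribution}

We prove the theorem of \citet{Brandt18} in full. After routine normalisation,
the upper bound takes three steps.
\begin{itemize}
\item[--] The intersection of all models is a model, and it is fixed by every
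symmetry of the timeline that respects the input. This gives the discretisation
at once (Lemma~\ref{l:sym}), with no chase, ordinals or calculus of intervals.
\item[--] Unbounded ranges are eliminated within the language, at the price of
one fairness condition for each unbounded box (Lemma~\ref{l:bounded}).
\item[--] The remaining rules are local. A window therefore needs to record only
propositional variables, and two windows fit together just when they agree on
their overlap (Lemma~\ref{l:graph}). No translation of the operators into \LTL{}
or into transitions of an automaton has to be designed and verified.
\end{itemize}
The lower bound uses two rule schemas.

The simplification lies in the first two steps and in what they leave for the
third; the underlying tools are known. The partition of the timeline, the removal
of boxes from heads, Proposition~\ref{p:red} and the layout of a computation along
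the timeline are due to \citet{Brandt18}. Sliding windows were used for \dMTL{} by
\citet{Walega19}. Intersecting Horn models goes back to \citet{EmdenK76}. Our
symmetries are timed automorphisms, used by \citet{BojanczykL12} in the study of
timed automata and their regions \citep{AlurD94}. Unfolding an unbounded operator
by one step and searching for fair cycles are standard techniques for \LTL{}
\citep{SistlaC85,VardiW94}.

\section{Datalog\MTL}

The \emph{timeline} $\T$ is any one of $\mathbb R$, $\mathbb Q$ and the set
$\mathbb Q_2$ of dyadic rationals.\footnote{\citet{Brandt18} use real time
instants and intervals defined over $\mathbb Q_2$, while later papers use
$\mathbb Q$. One proof serves for all three timelines.} An \emph{interval} is a
nonempty open, closed or half-open interval of $\T$ each of whose endpoints is
$\pm\infty$ or a rational number in $\T$, given as an irreducible fraction in
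binary. To treat past and future together, we call an interval $\range$ a
\emph{range} if $\range\subseteq[0,\infty)$ or $\range\subseteq(-\infty,0]$.
\emph{Formulas} are given by the grammar
\[
A\ ::=\ P(\tau_1,\dots,\tau_m)\ \mid\ \top\ \mid\ \bot\ \mid\ \tau\ne\tau'
\ \mid\ A\land A'\ \mid\ \Box_\range A\ \mid\ A\U_\range A',
\]
where $P$ is a predicate and the terms $\tau,\tau',\tau_i$ are individual
variables or constants. We write $\Diamond_\range A$ for $\top\U_\range A$. A
\emph{program} $\Pi$ is a finite set of \emph{rules} $H\leftarrow A$, in which the
\emph{body} $A$ is a formula and the \emph{head} $H$ is an atom
$P(\tau_1,\dots,\tau_m)$, $\top$ or $\bot$, preceded by zero or more boxes. A
program is \emph{propositional} if it has no terms. A \emph{data instance} $\D$
is a finite set of \emph{facts} $G@\iota$, where $G$ is a ground atom and $\iota$
an interval.

For a non-negative $\range$, the operators $\boxplus_\range$, $\boxminus_\range$,
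$\U_\range$ and $\mathcal S_\range$ of \citet{Brandt18} are our $\Box_\range$,
$\Box_{-\range}$, $\U_\range$ and $\U_{-\range}$, and their two diamonds are
$\Diamond_{\range}$ and $\Diamond_{-\range}$. Our syntax is slightly more liberal
than theirs; for instance, $\land$ may occur under temporal operators. The
programs in our lower bound belong to their language.

An \emph{interpretation} $\M$ has a nonempty domain containing the constants of
$\Pi$ and $\D$, each of which names itself. It assigns to every ground atom $G$
over this domain the set $G^\M\subseteq\T$ of instants at which $G$ \emph{holds}.
We put $\top^\M=\T$ and $\bot^\M=\emptyset$, read a ground inequality as $\top$ or
$\bot$ according to its truth value and $\land$ as intersection, and set
\begin{align*}
(\Box_\range A)^\M &= \{t \mid t+\range\subseteq A^\M\},\\
(A\U_\range B)^\M &= \{t \mid \text{some } s\in t+\range \text{ is in } B^\M,
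 \text{ and all points strictly between $t$ and $s$ are in } A^\M\}.
\end{align*}
We call such an $s$ a \emph{witness}. All formulas are \emph{monotone}: enlarging
the sets $G^\M$ can only enlarge $A^\M$. We say that $\M$ is a \emph{model} of
$\Pi$ and $\D$ if $A^\M\subseteq H^\M$ for all ground instances $H\leftarrow A$ of
the rules of $\Pi$ over its domain, and $\iota\subseteq G^\M$ for all $G@\iota$ in
$\D$. If there is a model, $\Pi$ and $\D$ are \emph{consistent}.
\emph{Consistency checking} takes both $\Pi$ and $\D$ as input. \emph{Query
answering} takes in addition a fact $G@\iota$ over their constants, and asks
whether $\iota\subseteq G^\M$ in every model $\M$.

For a ground atom $G$ and an interval $\iota$, let $\mathsf{parts}(G@\iota)$
consist of the formulas $\Box_\range G$, where $\range$ is a nonempty set among
$\iota\cap[0,\infty)$ and $\iota\cap(-\infty,0]$. These formulas all hold at $0$
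iff $\iota\subseteq G^\M$.

\begin{proposition}[\citealp{Brandt18}]\label{p:red}
Each of query answering and consistency checking reduces in polynomial time to
the complement of the other.
\end{proposition}
\begin{proof}
Let $O$ be a fresh propositional variable. A fact $G@\iota$ is true in all models
of $\Pi$ and $\D$ iff adding $O@[0,0]$ and
$\bot\leftarrow O\land\bigwedge\mathsf{parts}(G@\iota)$ makes them inconsistent.
In the other direction, $\Pi$ and $\D$ are inconsistent iff $O@[0,0]$ is true in
all their models.
\end{proof}

\section{Complexity of Answering \dMTL{} Queries}

We begin with a normal form. A \emph{simple program} is a propositional program
with a distinguished variable $O$, with no boxes in heads, and with integers as
its only finite endpoints. By a \emph{model} of a simple program we mean a model
of its rules and the single fact $O@[0,0]$. The \emph{size} of a simple program is
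measured with its integers written in \emph{unary}.

\begin{lemma}\label{l:nf}
Given $\Pi$ and $\D$, one can construct in exponential time a simple program that
has a model iff $\Pi$ and $\D$ are consistent.
\end{lemma}
\begin{proof}
Each of the following steps preserves consistency and inconsistency.
\begin{enumerate}
\item Multiply all endpoints by the product of their denominators. This rescales
$\T$ and leaves integers with polynomially many bits.
\item Replace the rules by their ground instances over the constants of $\Pi$ and
$\D$ (over one element, if there are no constants). This is correct because a
model remains a model when its domain is cut down to that set. Evaluate the
inequalities, and regard ground atoms as propositional variables.
\item Take a fresh $O$, and replace the data by $O@[0,0]$ and the rules
$H\leftarrow O$, for $H\in\mathsf{parts}(G@\iota)$ and $G@\iota\in\D$. These imply
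the old facts, and any old model satisfies them with $O^\M=\{0\}$.
\item Repeatedly replace $\Box_\range H\leftarrow A$ by
$H\leftarrow\Diamond_{-\range}A$. Both rules say that $A^\M+\range\subseteq H^\M$.
\end{enumerate}
There are at most exponentially many ground instances, and the integers have at
most exponential length in unary.
\end{proof}

It remains to decide in \emph{polynomial} space whether a simple program has a
model. The \emph{regions} of $\T$ are the sets $\{k\}$ and $(k,k+1)$, for
$k\in\Z$. We call $\M$ a \emph{step interpretation} if $P^\M$ is a union of
regions, for every variable $P$.

\begin{lemma}\label{l:sym}
Let $\Pi$ be a simple program.
\begin{itemize}
\item[$(i)$] If $\M$ is a step interpretation, then $A^\M$ is a union of regions,
for every subformula $A$ of $\Pi$.
\item[$(ii)$] If $\Pi$ has a model, then it has a step model.
\end{itemize}
\end{lemma}
\begin{proof}
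Call an increasing bijection $h\colon\T\to\T$ a \emph{symmetry} if $h(0)=0$ and
$h(t+1)=h(t)+1$ for all $t$. The symmetries form a group, and each of them maps
every region onto itself. Conversely, if $t,t'\in(k,k+1)$, then some symmetry
sends $t$ to $t'$: take order isomorphisms from $[k,t]$ onto $[k,t']$ and from
$[t,k+1]$ onto $[t',k+1]$, and extend periodically. (Linear maps will do for
$\mathbb R$ and $\mathbb Q$. For $\mathbb Q_2$, use Cantor's theorem that all
countable dense linear orders without endpoints are isomorphic.) So a set is a
union of regions iff every symmetry maps it onto itself.

Define $h\M$ by $P^{h\M}=h(P^\M)$. A symmetry $h$ preserves betweenness, and
$h(t+\range)=h(t)+\range$ because the finite endpoints of $\range$ are integers.
By induction on $A$, it follows that
\begin{equation}\label{eq:sym}
A^{h\M}=h(A^\M).
\end{equation}
This gives $(i)$, since $h\M=\M$ for a step interpretation $\M$.

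For $(ii)$, let $\mathfrak C$ be the intersection of all models of $\Pi$, taken
variable by variable. Then $0\in O^{\mathfrak C}$. For every rule $H\leftarrow A$
and every model $\M$, monotonicity gives
$A^{\mathfrak C}\subseteq A^\M\subseteq H^\M$. As $H$ is a variable, $\top$ or
$\bot$, we obtain $A^{\mathfrak C}\subseteq H^{\mathfrak C}$, and so $\mathfrak C$
is a model. By~\eqref{eq:sym}, every symmetry permutes the models of $\Pi$, and
therefore fixes $\mathfrak C$. Thus, $\mathfrak C$ is a step model.
\end{proof}

Next, we get rid of unbounded ranges. A \emph{bounded system} consists of a simple
program all of whose ranges are bounded and two sets $\F^+$ and $\F^-$ of pairs
$(X,A)$, where $X$ is a variable and $A$ a subformula of the program. A model $\M$
of the program is \emph{fair} if the set
\[
X^\M\cup(\T\setminus A^\M)
\]
is unbounded above for every $(X,A)\in\F^+$, and unbounded below for every
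$(X,A)\in\F^-$.

\begin{lemma}\label{l:bounded}
Given a simple program $\Pi$, one can construct in polynomial time a bounded
system that has a fair step model iff $\Pi$ has a model.
\end{lemma}
\begin{proof}
Take a fresh variable $X_F$ for every subformula $F$ of $\Pi$ whose main operator
has an unbounded range. Let $\bar A$ be the result of replacing the outermost such
$F$ in a formula $A$ by $X_F$. The new program contains $H\leftarrow\bar A$, for
every rule $H\leftarrow A$ of $\Pi$, and the following rules for every $F$ as
above. Suppose the range $\range$ of $F$ is $[a,\infty)$ or $(a,\infty)$, and let
$\range'=\range\cap[0,a+1]$. If $F=A\U_\range B$, we add
\begin{align}
X_F&\leftarrow \bar A\U_{\range'}\bar B,\label{eq:u1}\\
X_F&\leftarrow \Box_{(0,1]}\bar A\land\Box_{[1,1]}X_F.\label{eq:u2}
\end{align}
If $F=\Box_\range A$, we put $(X_F,\bar A)$ in $\F^+$ and add
\begin{equation}
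X_F\leftarrow\Box_{\range'}\bar A\land\Diamond_{(0,1]}X_F.\label{eq:b}
\end{equation}
If $\range$ is unbounded below, we use the mirror images of these rules and
$\F^-$. Reversing time turns that case into the one displayed, so we consider only
the latter.

$(\Leftarrow)$ By Lemma~\ref{l:sym}, $\Pi$ has a step model $\M$, which remains a
step interpretation when we set $X_F^\M=F^\M$. Now $\bar A^\M=A^\M$ for all
subformulas $A$, so the rules $H\leftarrow\bar A$ are satisfied.
Rule~\eqref{eq:u1} is satisfied because $\range'\subseteq\range$.
Rule~\eqref{eq:u2} is satisfied because, if $A$ holds on $(t,t+1]$, then a witness
for $F$ at $t+1$ is also a witness at $t$. If the body of~\eqref{eq:b} holds at
$t$, then $A$ holds on $t+\range'$ and on $(t+a+1,\infty)$, hence on $t+\range$,
as required. Finally, either $A$ fails at arbitrarily late instants or
$\Box_\range A$ holds from some instant on, so $\M$ is fair.

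$(\Rightarrow)$ Let $\M$ be a fair model. We show by induction that
$A^\M\subseteq\bar A^\M$ for all subformulas $A$ of $\Pi$, which implies that $\M$
is a model of $\Pi$. By monotonicity, it suffices to check that
$F^\M\subseteq X_F^\M$, assuming the claim for the arguments of $F$. Let
$t\in F^\M$.

Suppose $F=A\U_\range B$, with a witness $s$ at $t$. Take the least integer
$j\ge0$ such that $s-t-j\le a+1$. Then $s-t-j\in\range'$, and so $X_F$ holds at
$t+j$ by~\eqref{eq:u1}. If $j>0$, then $s-t-j>a\ge 0$, so $\bar A$ holds on
$(t,t+j]$, and $j$ applications of~\eqref{eq:u2} carry $X_F$ back to $t$.

Suppose $F=\Box_\range A$. Then $\bar A$ holds on $t+\range$, so
$\Box_{\range'}\bar A$ holds on $[t,\infty)$ and, by fairness, $X_F$ holds at some
$s>t$. Rule~\eqref{eq:b} carries $X_F$ back from $s$ to $t$ in finitely many steps
of length at most~$1$.
\end{proof}

\begin{example}
Fairness cannot be dropped. The rules $P\leftarrow\Box_{[-1,-1]}P$ and
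$\bot\leftarrow\Box_{[0,\infty)}P$ are inconsistent with the fact $P@[0,1)$. The
second rule is replaced by $\bot\leftarrow X$ and
$X\leftarrow\Box_{[0,1]}P\land\Diamond_{(0,1]}X$. The interpretation with
$P^\M=[0,\infty)$ and $X^\M=\emptyset$ satisfies the fact and the resulting three
rules, but it violates the condition for $(X,P)\in\F^+$.
\end{example}

In the next lemma, we use the theorem of \citet{Savitch70} that nondeterministic
and deterministic polynomial space coincide.

\begin{lemma}\label{l:graph}
Whether a bounded system has a fair step model is decidable in polynomial space.
\end{lemma}
\begin{proof}
Let $K$ be one plus the sum of the absolute values of all endpoints in the
program, counted with repetitions. Since they are written in unary, $K$ is
polynomial in the size of the system. Whether a subformula holds at $t$ depends
only on the values of the variables on $[t-K,t+K]$.

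A \emph{window} is a step interpretation in which all variables are false outside
$[-K,K+1]$ and all rules are satisfied at the instants of $[0,1)$. It is described
by $4K+3$ bits per variable, one for each region. A window \emph{serves} a pair
$(X,A)$ if, at some instant of $[0,1)$, either $X$ holds or $A$ fails. We make the
windows into a finite graph by drawing an edge from $W$ to $W'$ if
\[
t\in P^{W'}\quad\text{iff}\quad t+1\in P^{W},
\qquad\text{for all variables $P$ and all } t\in[-K,K].
\]

Being a window and serving a pair can be tested in polynomial space. Indeed, every
region contains exactly one point of $\frac12\Z$, and by Lemma~\ref{l:sym}~$(i)$
it suffices to evaluate formulas at such points $t$, which we do recursively. For
$\Box_\range A$, test $A$ on every region that meets $t+\range$. For
$A\U_\range B$, try every $s\in(t+\range)\cap\frac14\Z$, testing $B$ on the region
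of $s$ and $A$ on every region that meets the open interval between $t$ and $s$.
No other $s$ is needed: moving $s$ strictly between two consecutive points of
$\frac12\Z$ affects neither its membership in $t+\range$ nor the regions tested.
The recursion has linear depth and stores polynomially many bits at each level.

Given a step interpretation $\M$ and $k\in\Z$, define $W_k$ by
$P^{W_k}=(P^\M-k)\cap[-K,K+1]$. By the choice of $K$, a subformula holds in $W_k$
at $t\in[0,1)$ iff it holds in $\M$ at $k+t$. So $\M$ satisfies the rules iff all
the $W_k$ are windows, in which case $(W_k)_{k\in\Z}$ is a path in the graph.
Every two-way infinite path arises in this way, because consecutive windows, once
shifted into position, agree on their overlap. Thus, a fair step model exists iff
there is a path $(W_k)_{k\in\Z}$ such that $O$ holds at $0$ in $W_0$, every pair in
$\F^+$ is served by $W_k$ for infinitely many $k>0$, and every pair in $\F^-$ for
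infinitely many $k<0$.

Such a path exists iff there are windows $L$, $C$ and $R$ for which
\begin{itemize}
\item[--] $O$ holds at $0$ in $C$, and there are paths from $L$ to $C$ and from
$C$ to $R$;
\item[--] $R$ lies on a cycle, and every pair in $\F^+$ is served by some window
in the strongly connected component of $R$;
\item[--] the same holds for $L$ and $\F^-$.
\end{itemize}
Indeed, given the path, let $C=W_0$, let $R$ be a window that occurs at infinitely
many positive positions, and $L$ one that occurs at infinitely many negative
positions. All windows after an occurrence of $R$ are in the component of $R$, and
all windows before an occurrence of $L$ are in that of $L$. Conversely, take a
path from $L$ through $C$ to $R$, and extend it at each end by endlessly repeating
a closed tour of the respective component.

To check the three conditions, we guess $L$, $C$ and $R$, then a serving window
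for each pair in turn, and each required path one window at a time. This takes
nondeterministic polynomial space, and Savitch's theorem completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}[\citealp{Brandt18}]\label{t:main}
The problem of deciding whether a \dMTL{} program is consistent with a data
instance is \ExpSpace-complete. It is \ExpSpace-hard already for propositional
programs.
\end{theorem}
\begin{proof}
Lemmas~\ref{l:nf} and~\ref{l:bounded} turn $\Pi$ and $\D$, in exponential time,
into a bounded system that has a fair step model iff they are consistent. By
Lemma~\ref{l:graph}, this can be checked in space polynomial in the size of the
system, which gives the upper bound.

For the lower bound, take any language in \ExpSpace. It is decided by a
deterministic one-tape Turing machine $M$ that halts on every input, never moves
to the left of its starting cell, and visits at most $2^{p(m)}$ cells on inputs of
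length $m$, for some polynomial $p$. Let $Q$ be its set of states, $q_r$ its
rejecting state, $\Gamma$ its tape alphabet and $\#\in\Gamma$ the blank. Given an
input of length $m$, set $N=2^{p(m)}+m+5$. Use the cells $0,\dots,N-1$, with the
input and the head starting at cell~$2$. Then the cells $0$, $1$, $N-2$ and $N-1$
are always blank and never scanned.

As usual, we write a configuration as a word of length $N$ over
$\Sigma=\Gamma\cup(Q\times\Gamma)$, where a pair marks the scanned cell, and
regard a halting configuration as its own successor. The next symbol in a cell is
determined by the current symbols in that cell and its two neighbours, by a
function $f\colon\Sigma^3\to\Sigma$ that depends only on $M$ and satisfies
$f(\#,\#,\#)=\#$. Let $w_0w_1w_2\dots$ be the concatenation of the successive
configurations. Then
\begin{equation}\label{eq:rec}
w_i=f(w_{i-N-1},\,w_{i-N},\,w_{i-N+1}),\qquad\text{for all } i>N.
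\end{equation}
(If $i$ is the first or last position of a configuration, all four symbols are
blank.)

We use a variable $P_a$ for each $a\in\Sigma$, and abbreviate $\Box_{[-r,-r]}$ by
$\boxminus_r$. The program $\Pi$ consists of the rules
\begin{align}
P_{f(a,b,c)}&\leftarrow
 \boxminus_{N+1}P_a\land\boxminus_{N}P_b\land\boxminus_{N-1}P_c,
 &&\text{for } a,b,c\in\Sigma,\label{eq:step}\\
\bot&\leftarrow P_{(q_r,a)}, &&\text{for } a\in\Gamma.\label{eq:rej}
\end{align}
The data instance $\D$ describes $w_0,\dots,w_N$ by the facts $P_{w_i}@[i,i+1)$,
for $0\le i\le m+2$, and $P_\#@[m+3,N+1)$. As numbers are written in binary, $\Pi$
and $\D$ can be constructed in polynomial time.

By~\eqref{eq:rec}, \eqref{eq:step} and induction on $i$, every model makes
$P_{w_i}$ true on $[i,i+1)$. So, by~\eqref{eq:rej}, there is no model if $M$
rejects. If $M$ accepts, let $P_a^\M$ be the union of the intervals $[i,i+1)$ with
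$w_i=a$. Then $\M$ satisfies $\D$ and~\eqref{eq:rej}. If the body
of~\eqref{eq:step} holds at $t$, then $i=\lfloor t\rfloor$ exceeds $N$ and
$(a,b,c)=(w_{i-N-1},w_{i-N},w_{i-N+1})$, so the head holds at $t$
by~\eqref{eq:rec}. Thus, $\Pi$ and $\D$ are consistent iff $M$ accepts.
\end{proof}

As \ExpSpace{} is closed under complement, Proposition~\ref{p:red} shows that
answering \dMTL{} queries is also \ExpSpace-complete.

\section{Conclusions and Future Work}

We proved that \dMTL{} is \ExpSpace-complete by dealing with its three
difficulties separately: density by symmetry, unbounded ranges by
rules~\eqref{eq:u1}--\eqref{eq:b} and fairness, and recursion through time by
reachability. The proof also shows why diamonds must be kept out of rule heads.
With them, an intersection of models need not be a model, so the argument for
Lemma~\ref{l:sym}~$(ii)$ breaks down, and consistency in fact becomes undecidable
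\citep{Brandt18}.

Our normal form rescales time by a factor that depends on the data, so the proof
as given concerns combined complexity only. A natural next step is to use the
symmetries that fix the data timestamps, with the aim of shortening in the same
way the proof of the \PSpace{} data complexity bound of \citet{Walega19}.

\end{document}
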